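\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\title[H\"older continuous valuations and the polytope algebra]{Convolution of H\"older continuous valuations and a self-dual completion of the polytope algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bernig--Faifman convolution of generalized translation invariant valuations and bound the modulus of continuity of a convolution by the moduli of its factors. It follows that valuations which are H\"older continuous in the Hausdorff metric, with exponents $\alpha$ and $\beta$, can always be convolved if and only if $\alpha+\beta>1$. The result has the optimal exponent $\alpha+\beta-1$. We deduce that McMullen's polytope algebra spans a dense subalgebra of an explicit Banach algebra of continuous valuations. This algebra is its own dual under the Poincar\'e pairing, and no generalized valuation outside it can be convolved with all of its elements.
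\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$. Let $\cK$ be the space of convex bodies in $\R^n$ with the Hausdorff metric $d_H$, and let $B$ be the unit ball. We write $\Val$ for the space of continuous, translation invariant functions $\phi:\cK\to\mathbb C$ with the valuation property
\[
\phi(K\cup L)=\phi(K)+\phi(L)-\phi(K\cap L)\qquad\text{if } K,L,K\cup L\in\cK .
\]
It is a Banach space under $\|\phi\|=\sup_{K\subset B}|\phi(K)|$, and it is graded by the degree of homogeneity: $\Val=\bigoplus_{k=0}^n\Val_k$. The basic examples are $\mu_A:=\vol(\bullet+A)$, $A\in\cK$.

On the subspace $\Val^\infty$ of $\GL(n)$-smooth valuations, Bernig and Fu \cite{BFu} constructed a continuous, commutative and associative convolution. It satisfies $\mu_A*\mu_{A'}=\mu_{A+A'}$ for smooth, positively curved bodies. The dual of $\Val^\infty$ is the space $\Val^{-\infty}$ of generalized translation invariant valuations \cite{AF}, and Poincar\'e duality \cite{Al04} gives $\Val^\infty\subset\Val\subset\Val^{-\infty}$. We use the Lebesgue measure to trivialize all spaces of densities.

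Let $\Pi$ be McMullen's polytope algebra \cite{McM}, whose product is $[P]\cdot[Q]=[P+Q]$. Bernig and Faifman \cite{BFa} showed that $M([P]):=\mu_{-P}$ defines an injection $M:\Pi\to\Val^{-\infty}$. They defined the convolution of two generalized valuations with transversal wave fronts, and proved that $M(x\cdot y)=M(x)*M(y)$ for $x,y$ in general position. Analogous results for group actions and constructible functions, again under transversality hypotheses, are due to Alesker--Bernig \cite{AB} and Bernig--Lebovici \cite{BL}. Dang and Xiao \cite{DX} dispensed with wave fronts, but one factor must then lie in a Banach algebra built from integrals of mixed volumes.

These results do not cover two valuations which are both rough, with the same singular directions. We treat such pairs by means of the modulus of continuity.

\begin{Definition}
For $\phi\in\Val$ and $t>0$ put
\[
\omega_\phi(t):=t\|\phi\|+\max\{|\phi(K)-\phi(L)|: K,L\subset B,\ d_H(K,L)\leq t\},
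\]
and $\ell_\phi(t):=\omega_\phi(t)/t$. For $0<\alpha\leq1$ and $1<r<\infty$, let $\cH^\alpha$ and $\cL^r$ be the Banach spaces of those $\phi\in\Val$ for which
\[
\|\phi\|_{\cH^\alpha}:=\sup_{0<t\leq1}t^{-\alpha}\omega_\phi(t),\quad\text{respectively}\quad \|\phi\|_{\cL^r}:=\|\ell_\phi\|_{L^r(0,1)},
\]
is finite. A subscript $k$ denotes the part of degree $k$.
\end{Definition}

Our first theorem extends \cite[Theorem 2]{BFa}. Its main content is item (4).

\begin{MainTheorem}\label{thm_conv}
There is a partial convolution $*$ on $\Val^{-\infty}$ such that the following hold.
\begin{enumerate}
\item It is bilinear, commutative, $\GL(n)$-equivariant and of degree $-n$.
\item It is defined on all transversal pairs, where it equals the convolution of \cite{BFa}.
\item For $A\in\cK$ and $\psi\in\Val$, the convolution $\mu_A*\psi$ is defined and equals $\psi(\bullet+A)$. In particular, $M(x\cdot y)=M(x)*M(y)$ for all $x,y\in\Pi$.
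\item If $\phi,\psi\in\Val$ and $\int_0^1\omega_\phi(t)\omega_\psi(t)\,t^{-2}dt<\infty$, then $\phi*\psi$ is defined and belongs to $\Val$. With a constant $C_n$ depending only on $n$,
\begin{equation}\label{eq_main}
\omega_{\phi*\psi}(s)\leq C_n\int_0^s\frac{\omega_\phi(t)\,\omega_\psi(t)}{t^2}\,dt,\qquad 0<s\leq1 .
\end{equation}
\end{enumerate}
\end{MainTheorem}

On the H\"older scale this is optimal in all non-trivial degrees.

\begin{MainTheorem}\label{thm_hoelder}
Let $1\leq k,l\leq n-1$, $k+l\geq n$ and $0<\alpha,\beta\leq1$. The convolution is defined on all of $\cH^\alpha_k\times\cH^\beta_l$ if and only if $\alpha+\beta>1$. In that case it is a bounded map
\[
\cH^\alpha_k\times\cH^\beta_l\to\cH^{\alpha+\beta-1}_{k+l-n},
\]
and for $k+l>n$ the exponent $\alpha+\beta-1$ cannot be increased. For $\alpha+\beta\leq1$, the convolution of smooth valuations has no separately continuous bilinear extension $\cH^\alpha_k\times\cH^\beta_l\to\Val^{-\infty}$.
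\end{MainTheorem}

Next we enlarge the polytope algebra to an algebra of valuations which cannot be enlarged any further. Set
\[
\cA:=\Val_0\oplus\bigoplus_{k=1}^{n-1}\cL_k^{n/(n-k)}\oplus\Val_n .
\]

\begin{MainTheorem}\label{thm_algebra}
The space $\cA$ has the following properties.
\begin{enumerate}
\item Under convolution, and with an equivalent norm, $\cA$ is a commutative, associative, $\GL(n)$-invariant Banach algebra.
\item Both $\Val^\infty$ and the complex span of $M(\Pi)$ are norm dense subalgebras.
\item The pairing $\langle\phi,\psi\rangle:=(\phi*\psi)(\{0\})$ induces an isomorphism $\cA\cong\cA^*$. In particular, $\cA$ is reflexive.
\item If $\psi\in\Val^{-\infty}$ and $\phi*\psi$ is defined for every $\phi\in\cA$, then $\psi\in\cA$.
\end{enumerate}
\end{MainTheorem}

Thus both arrows in
\[
\Val^\infty\hookrightarrow\cA\hookleftarrow\Pi
\]
are homomorphisms for everywhere defined products. Finally, \eqref{eq_main} gives a quantitative form of Alesker's solution \cite{Al01} of McMullen's conjecture, according to which the $\mu_A$ span a dense subspace of $\Val$.

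\begin{MainTheorem}\label{thm_approx}
Let $0<\alpha<1$ and $\phi\in\Val$. Then $\phi\in\cH^\alpha$ if and only if there is a constant $C$ such that, for each $0<t\leq1$, there are finitely many polytopes $P_i\subset B$ and numbers $c_i\in\mathbb C$ with
\[
\Big\|\phi-\sum_ic_i\mu_{P_i}\Big\|\leq Ct^\alpha,\qquad\sum_i|c_i|\leq Ct^{\alpha-1}.
\]
\end{MainTheorem}

{\bf Remarks:}
\begin{enumerate}
\item The condition $\alpha+\beta>1$ and the form of \eqref{eq_main} are familiar from Young's theory of Stieltjes integration \cite{Young}. H\"older continuous valuations arise naturally: by Hug and Schneider \cite{HS}, the integral of a Lipschitz function against an area measure lies in $\cH^{1/2}$. Sharp Besov estimates for the Hessian determinant were found by Baer and Jerison \cite{BJ}, and our counterexamples use similar oscillating functions.
\item Item (3) of Theorem \ref{thm_conv} is elementary, and the same rule underlies \cite{DX}. It shows that the integral condition in (4) is not necessary for an individual pair. We prove associativity on $\cA$, but do not claim it for all triples of generalized valuations for which both sides happen to be defined.
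\item The proof of \eqref{eq_main} borrows several known tools. Valuations are described by homogeneous forms on $\R^n$, as in \cite{FW,Ber}, and the forms are regularized by de Rham's method \cite{dR}. We do this in a slowly varying metric \cite[Section 1.4]{Hoe} derived from the logarithmic Laplace transform of convex bodies \cite{Kla,BE}, which plays the role of an economic cap covering \cite{BaLa}. The decisive step is to adapt the metric to the given valuations, at all scales at once, by Minkowski's existence theorem and a fixed point argument. A different variant of Minkowski's theorem, for positive valuations, appears in \cite{DX}.
\end{enumerate}

\subsection*{Plan of the paper}
Section \ref{sec_prel} fixes notation. The metrics are constructed in Section \ref{sec_metric}, which makes no use of valuations. Section \ref{sec_estimate} proves \eqref{eq_main} for smooth valuations. In Section \ref{sec_partial} we define the partial convolution and prove Theorems \ref{thm_conv} and \ref{thm_hoelder}. Theorems \ref{thm_algebra} and \ref{thm_approx} are proved in Section \ref{sec_dual}.

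\section{Preliminaries}\label{sec_prel}

We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. In Sections \ref{sec_prel}--\ref{sec_estimate}, the positive constants $c,C$ depend only on $n$ unless we say otherwise. Mixed volumes $V$, surface area measures $S(K,\cdot)$ and support functions $h_K$ are as in \cite{Sch}. A convex body is called \emph{smooth} if its boundary is smooth and positively curved.

\subsection{Valuations}
Let $\cE$ be the space of smooth, real, positively $1$-homogeneous functions on $\R^n\setminus\{0\}$. Each $f\in\cE$ equals $h_K-h_L$ for smooth bodies $K,L$. We let $\|f\|_{dc}$ be the infimum of those $R$ for which one can take $K,L\subset RB$. Then $\|f\|_{dc}\lesssim\|f\|_{C^2(S^{n-1})}$. Mixed volumes extend multilinearly to $\cE$, and we set
\[
\nu(h_1,\dots,h_p):=\frac{n!}{(n-p)!}V(\bullet[n-p],h_1,\dots,h_p)\in\Val^\infty_{n-p}.
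\]
For $h_i=h_{A_i}$ this is the coefficient of $s_1\cdots s_p$ in the polynomial $\mu_{s_1A_1+\dots+s_pA_p}$. Hence
\[
\nu(h_1,\dots,h_p)=\nu(h_1)*\dots*\nu(h_p).
\]

We use the following refinement of Alesker's theorems \cite{Al01,Al04}. It is due to Knoerr, and was found independently by van Handel.

\begin{Proposition}[{\cite[Theorem 1.3]{Kn}}]\label{prop_knoerr}
For $1\leq p\leq n-1$, every real valuation in $\Val^\infty_{n-p}$ is a finite sum of valuations $\nu(h_1,\dots,h_p)$ with $h_i\in\cE$.
\end{Proposition}

Consequently the $\mu_A$ with $A$ smooth span $\Val^\infty$, and $\mu_A*\psi=\psi(\bullet+A)$ for such $A$ and all $\psi\in\Val^\infty$. On $\Val^\infty$, the pairing $\langle\phi,\psi\rangle=(\phi*\psi)(\{0\})$ is Alesker's Poincar\'e pairing up to the reflection $K\mapsto-K$ in one argument. We use it to identify $\Val^{-\infty}$ with the dual of $\Val^\infty$, with the weak topology. A continuous valuation $\psi$ then acts by $\langle\mu_A,\psi\rangle=\psi(A)$; compare \cite[Lemma 3.1]{BFa}.

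\subsection{Moduli of continuity}
Minkowski segments are geodesics for $d_H$, so $\omega_\phi$ is increasing and subadditive. Therefore
\begin{equation}\label{eq_subadd}
\omega_\phi(\lambda t)\leq(1+\lambda)\omega_\phi(t),\qquad\|\phi\|\leq\ell_\phi(t)\leq2\ell_\phi(s)\quad\text{for } s\leq t .
\end{equation}
Each homogeneous component $\phi_k$ is a fixed linear combination of the valuations $K\mapsto\phi(\frac in K)$, $0\leq i\leq n$. So $\omega_{\phi_k}\lesssim\omega_\phi$. By scaling, $|\phi(K)-\phi(L)|\lesssim\omega_\phi(t)$ for $K,L\subset CB$ with $d_H(K,L)\leq t$. It follows that
\begin{equation}\label{eq_shift}
\omega_{\phi(\bullet+A)}\lesssim\omega_\phi,\qquad\omega_{\phi(g\,\bullet)}\lesssim\omega_\phi\qquad(A\subset2B,\ g\in\GL(n),\ \|g\|\leq2).
\end{equation}
Mixed volumes are Lipschitz on bounded subsets of $\cK$. In particular,
\begin{equation}\label{eq_mu}
\omega_{\mu_K-\mu_L}(t)\lesssim\min\{t,d_H(K,L)\}\qquad(K,L\subset B,\ t\leq1).
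\end{equation}

\begin{Lemma}\label{lem_polar}
Let $\phi\in\Val_k^\infty$, $k\geq1$, and let $f_1,\dots,f_k\in\cE$ satisfy $\|f_i\|_{dc}\lesssim1$. If $|f_1|\lesssim t$ on $S^{n-1}$, then $|\langle\phi,\nu(f_1,\dots,f_k)\rangle|\lesssim\omega_\phi(t)$.
\end{Lemma}

\proof
For smooth bodies $A_i$, polarization gives
\[
\langle\phi,\nu(h_{A_1},\dots,h_{A_k})\rangle=\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}\phi\Big(\sum_{i\in J}A_i\Big).
\]
Write $f_i=h_{K_i}-h_{L_i}$ and expand. We obtain boundedly many terms $\pm(\phi(K_1+A)-\phi(L_1+A))$ with $A\subset CB$, and $d_H(K_1,L_1)\lesssim t$.
\endproof

\subsection{Double forms}
A \emph{$(p,q)$-form} is a differential $p$-form on an open subset of $\R^n$ with values in $\Lambda^q(\R^n)^*$. Its coefficients are denoted by $T_{IJ}$. The product is
\[
(\alpha\otimes v)(\alpha'\otimes v')=(\alpha\wedge\alpha')\otimes(v\wedge v'),
\]
so forms of type $(p,p)$ commute with each other. The operator $d$ and pull-backs $\Phi^*$ act on the first factor only. For a linear or affine map $E$, we write $E^\#$ for the pull-back on both factors. We identify $\Lambda^n(\R^n)^*$ with $\R$ in the second factor.

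The gradient $\nabla h$ of a function is a $(0,1)$-form, and its Hessian is the $(1,1)$-form $\tau_h:=d\nabla h$. We have $E^\#\tau_h=\tau_{h\circ E}$. For $h_1,\dots,h_n\in\cE$ and $R>0$,
\begin{equation}\label{eq_sphere}
n!\,V(h_1,\dots,h_n)=\int_{|\xi|=R}\nabla h_1\,\tau_{h_2}\cdots\tau_{h_n}.
\end{equation}
Indeed, after smoothing the $h_i$ near $0$, Stokes' theorem turns the right side into $\int_{RB}\tau_{h_1}\cdots\tau_{h_n}$. This is symmetric and multilinear. It equals $n!\vol(A)$ when all $h_i$ come from one smooth body $A$, since $\nabla h_A$ parametrizes $\partial A$.

The mixed volume is also the spherical integral of $h_1/n$ against the mixed discriminant of the other Hessians. So it vanishes if two of the $h_i$ have disjoint supports in $S^{n-1}$. If $h_1$ is supported in $\{\xi_n>0\}$, central projection transforms this integral into
\begin{equation}\label{eq_chart}
n!\,V(h_1,\dots,h_n)=\int_{\R^{n-1}}\bar h_1\,\tau_{\bar h_2}\cdots\tau_{\bar h_n},\qquad\bar h(x):=h(x,1),
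\end{equation}
with double forms on $\R^{n-1}$.

\begin{Definition}
Let $1\leq p\leq n-1$, and let $\phi=\sum\nu(h_1,\dots,h_p)$ be a finite sum. We call $T=\sum\tau_{h_1}\cdots\tau_{h_p}$ a homogeneous representative of $\phi$. If some of the $h_i$ are replaced by smooth functions on $\R^n$ which agree with them outside a compact set, we call the resulting form a representative of $\phi$.
\end{Definition}

A representative is $O(|\xi|^{-p})$ at the origin, hence locally integrable. It has the primitive $\beta=\sum\nabla h_1\,\tau_{h_2}\cdots\tau_{h_p}=O(|\xi|^{1-p})$. Since $p<n$, the equation $d\beta=T$ holds in the sense of currents on all of $\R^n$.

\section{Metrics associated to convex bodies}\label{sec_metric}

For a convex body $K$ with interior points and $\xi\in\R^n$, define
\[
\Lambda_K(\xi):=\log\Big(\frac1{\vol K}\int_Ke^{\xi\cdot y}dy\Big),\qquad K^\xi:=\{y\in K:\xi\cdot y\geq h_K(\xi)-1\}.
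\]
Sharp versions of item (1) below are known from the theory of the entropic barrier \cite{BE}.

\begin{Lemma}\label{lem_laplace}
Let $Q=D^2\Lambda_K(\xi)$ and $|v|_Q=(Qv\cdot v)^{1/2}$.
\begin{enumerate}
\item $|D^3\Lambda_K(\xi)(u,v,w)|\lesssim|u|_Q|v|_Q|w|_Q$ and $|\xi|_Q\lesssim1$.
\item $|v|_Q\approx\max\{v\cdot(y-y'):y,y'\in K^\xi\}$.
\item The points of $K$ which have an outer normal $\eta$ with $|\eta-\xi|_Q\leq c$ lie in a translate of $CQ^{1/2}B$.
\item If $K$ is a Minkowski summand of $2K'$, then $D^2\Lambda_K\lesssim D^2\Lambda_{K'}$.
\end{enumerate}
\end{Lemma}

\proof
Let $\varrho$ be the log-concave probability density proportional to $e^{\xi\cdot y}1_K(y)$. Its second and third central moments are $Q$ and $D^3\Lambda_K(\xi)$. Items (1)--(3) are affinely invariant, so we may assume that $\varrho$ has mean $0$ and that $Q$ is the identity.

Such a density satisfies $\varrho\leq C$ everywhere and $\varrho\geq c$ on $cB$ \cite[Theorem 5.14]{LV}. The convex set $\{\varrho\geq c/2\}$ contains $cB$ and has volume at most $2/c$, so it has bounded diameter. Log-concavity along rays now gives constants $c_0,C_0$ with
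\[
\varrho\geq c_0\ \text{ on } c_0B,\qquad\varrho(y)\leq C_0e^{-c_0|y|}\ \text{ on }\R^n .
\]
Hence the third moments are bounded and $e^{c_0|\xi|}\leq C_0/c_0$, which is (1).

The cap $K^\xi=\{\varrho\geq e^{-1}\max\varrho\}$ lies in $CB$. On $c_0B$ we have $h_K(\xi)-\xi\cdot y\leq\log(C_0/c_0)$. Shrinking $c_0B$ by a fixed ratio towards a maximum point of $\varrho$ therefore gives a ball in $K^\xi$. This proves (2).

If $\eta$ is an outer normal at $y\in K$, then $\eta\cdot y\geq0$, because $0\in K$. For $|\eta-\xi|\leq c_0/2$ this gives $c_0e^{-c_0|y|/2}\leq\varrho(y)\leq C_0e^{-c_0|y|}$. So $|y|\leq C$, which is (3).

Finally, let $K+L=2K'$ and let $y_0$ maximize $\xi$ on $L$. Then $K^\xi+y_0\subset(2K')^\xi\subset2(K')^\xi$, and (4) follows from (2).
\endproof

Fix a smooth, radially decreasing function $\kappa$ with $\kappa=1$ on $B$ and $\kappa=0$ outside $2B$. Put $\chi_0=\kappa$ and $\chi_j(\xi)=\kappa(2^{-j}\xi)-\kappa(2^{1-j}\xi)$ for $j\geq1$.

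\begin{Definition}
Let $\cX$ be the set of sequences $\mathbf A=(A_j)_{j\geq0}$ of origin symmetric convex bodies in $B$. For $\mathbf A\in\cX$ put
\[
K_j:=B+\sum_{i\geq0}2^{-|i-j|}A_i,\qquad G(\xi):=\sum_{j\geq0}\chi_j(\xi)D^2\Lambda_{K_j}(\xi).
\]
Write $|v|_\xi=(G(\xi)v\cdot v)^{1/2}$ and $U_\xi(r)=\{\eta:|\eta-\xi|_\xi<r\}$. Let $E(\xi)$ be the upper triangular matrix with positive diagonal such that $E(\xi)^TG(\xi)E(\xi)=I$.
\end{Definition}

Radial projection onto $S^{n-1}$ is denoted by $\pi$.

\begin{Proposition}\label{prop_metric}
There is $r_0=r_0(n)>0$ such that the following hold, with constants independent of $\mathbf A$.
\begin{enumerate}
\item $|v|/(1+|\xi|)\lesssim|v|_\xi\lesssim|v|$ and $|\xi|_\xi\lesssim1$.
\item $\|E(\xi)^{-1}\partial_vE(\xi)\|\lesssim|v|_\xi$. For $\eta\in U_\xi(r_0)$,
\[
|\eta-\xi|\leq\tfrac14(1+|\xi|),\qquad\tfrac12|v|_\xi\leq|v|_\eta\leq2|v|_\xi .
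\]
\item For each $h\in\cE$ there is a constant $C_h$ with $\pm D^2h(\xi)\leq C_hG(\xi)$ for $|\xi|\geq1$.
\item For each $R\geq1$ there is a smooth body in $CB$ whose support function $H_R$ satisfies $G(\xi)\leq D^2H_R(\xi)$ on $\xi^\perp$ whenever $|\xi|=R$. Moreover,
\begin{equation}\label{eq_volume}
\int_{|\xi|=R}\det G\lesssim(1+R)^{-2}\qquad\text{for all } R>0 .
\end{equation}
\item If $2^j\leq|\xi|\leq2^{j+1}$, then $S\big(A_j,\pi(U_\xi(r_0))\big)\lesssim2^j\sqrt{\det G(\xi)}$.
\end{enumerate}
\end{Proposition}

\proof
We have $K_j\subset4B$. The ball $B$ is a summand of $K_j$, and $K_j$ is a summand of $2K_{j\pm1}$. By Lemma \ref{lem_laplace}(4),
\begin{equation}\label{eq_compare}
D^2\Lambda_B(\xi)\lesssim G(\xi)\approx D^2\Lambda_{K_j}(\xi)
\end{equation}
if $2^{j-1}\leq|\xi|\leq2^{j+1}$, and also if $j=0$ and $|\xi|\leq2$.

(1) The cap $B^\xi$ contains a ball of radius $c/(1+|\xi|)$. Apply Lemma \ref{lem_laplace}(1),(2).

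(2) By (1) we have $|\partial_v\chi_j(\xi)|\lesssim|v|_\xi$. Together with \eqref{eq_compare} and Lemma \ref{lem_laplace}(1), this gives $\pm\partial_vG\lesssim|v|_\xi\,G$. The matrix $X=E^{-1}\partial_vE$ is triangular and $X+X^T=-E^T(\partial_vG)E$. This proves the first claim.

Next, the function $m(s)=|u|_{\xi+su}$ satisfies $|m'|\lesssim m^2$. If $m(0)<r_0$ and $r_0$ is small, then $m\leq2r_0$ on $[0,1]$, and so $|\frac d{ds}\log|v|_{\xi+su}|\lesssim r_0$ there. Taking $u=\eta-\xi$ gives the comparison of norms. The bound on $|\eta-\xi|$ follows from (1).

(3) The function $\Lambda_B$ is radial and strictly convex. For $|\xi|\geq1$ its Hessian therefore dominates $c|\xi|^{-1}$ times the orthogonal projection onto $\xi^\perp$. On the other hand, $D^2h$ is $(-1)$-homogeneous and annihilates $\xi$.

(4) Let $2^j\leq R\leq2^{j+1}$ and $\Lambda=\Lambda_{K_j}$. Then $\Lambda(0)=0$ and $|\nabla\Lambda|\leq4$. Let $H\in\cE$ agree with $\Lambda+9R$ on the sphere $|\xi|=R$. There the radial derivative $\partial_rH=H/R$ lies in $[5,13]$. Differentiating twice along great circles gives, for $v\perp\xi$,
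\[
D^2H(v,v)=D^2\Lambda(v,v)+\frac{|v|^2}R(\partial_rH-\partial_r\Lambda)\geq D^2\Lambda(v,v).
\]
So we can take $H_R=CH$. By (1),
\[
\det G(\xi)\leq R^{-2}|\xi|_\xi^2\,\det\big(G(\xi)|_{\xi^\perp}\big)\lesssim R^{-2}\det\big(D^2H_R(\xi)|_{\xi^\perp}\big).
\]
The integral of the last determinant over $|\xi|=R$ is the surface area of the body with support function $H_R$. This proves \eqref{eq_volume} for $R\geq1$. For $R<1$ it follows from (1).

(5) Since $A_j$ is a summand of $K_j$, we have $S(A_j,\cdot)\leq S(K_j,\cdot)$. Let $r_0$ be small. By Lemma \ref{lem_laplace}(3), the points of $K_j$ with a normal in $U_\xi(r_0)$ lie in a translate $Z$ of $CG(\xi)^{1/2}B$. They belong to the boundary of $K_j\cap Z$, so their area is at most the surface area of $Z$. By (1), the inradius of $Z$ is at least $c2^{-j}$. Hence its surface area is $\lesssim2^j\vol Z\lesssim2^j\sqrt{\det G(\xi)}$.
\endproof

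\section{The estimate for smooth valuations}\label{sec_estimate}

Let $\mathbf A\in\cX$, and let $T$ be a representative. Denote by $T^\xi$ the pull-back of $T$, on both factors, under $z\mapsto\xi+E(\xi)z$. We measure the size of $T$ on $U_\xi(r)$ by
\[
a^r_T(\xi):=\sup\Big\{\Big|\int F(z)\,T^\xi_{IJ}(z)\,dz\Big|: F\in C_c^\infty(\{|z|<r\}),\ \|F\|_{C^2}\leq1,\ I,J\Big\}.
\]
As $T$ is locally integrable, $a_T^r(\xi)$ is continuous in $\xi$ and in the matrix $E(\xi)$.

The proof has three steps. We first bound the convolution by these local sizes. We then bound their averages by the modulus of continuity. Finally, we choose $\mathbf A$ so that the bound for the averages holds pointwise.

\subsection{Localization}

\begin{Lemma}\label{lem_local}
Let $m\in\{2,3\}$, and let $T_i$ be a representative of $\phi_i$ of type $(p_i,p_i)$, where $p_1+\dots+p_m=n$. For all $\mathbf A\in\cX$ and $0<r\leq r_0$,
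\[
|(\phi_1*\dots*\phi_m)(\{0\})|\leq C(n,r)\int_{\R^n}a^r_{T_1}\cdots a^r_{T_m}\det G\,d\xi .
\]
\end{Lemma}

\proof
For large $R$ and $|v|<\delta\leq r$, set $\Phi_v(\xi)=\xi+\kappa(\xi/R)E(\xi)v$. This point lies in $U_\xi(r)$. By Proposition \ref{prop_metric}(1),(2),
\[
E(\xi)^{-1}D\Phi_v(\xi)E(\xi)=I+N_\xi(v),
\]
where $N_\xi$ is linear and $\|N_\xi\|\lesssim1$. Choose $\delta=\delta(n,r)$ so that $\|N_\xi(v)\|\leq\frac12$. Then $\Phi_v$ is a local diffeomorphism which is the identity outside $2RB$, hence a diffeomorphism of $\R^n$. If $\Phi_v(\xi)=0$, then $|\xi|\leq1$ and $v=-E(\xi)^{-1}\xi$. So the points $\Phi_v^{-1}(0)$ are distinct for distinct $v$.

For pairwise distinct $v_1,\dots,v_m$ let $\Omega=\Phi_{v_1}^*T_1\cdots\Phi_{v_m}^*T_m$. Near any point at most one factor is singular, and each factor is a closed current. Thus $\Omega$ is locally integrable. If $\beta_1$ is the primitive of $T_1$, then, as currents,
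\[
\Omega=d\big(\Phi_{v_1}^*\beta_1\,\Phi_{v_2}^*T_2\cdots\Phi_{v_m}^*T_m\big).
\]
For $|\xi|>2R$ we have $\Omega=0$, because all the Hessians involved annihilate $\xi$. Stokes' theorem on $3RB$ and \eqref{eq_sphere} give
\[
(\phi_1*\dots*\phi_m)(\{0\})=\int_{2RB}\Omega .
\]
On $R\leq|\xi|\leq2R$, the coefficient of $\Omega$ is bounded by $C'\det G$, by Proposition \ref{prop_metric}(2),(3). Here $C'$ depends on the $T_i$, but not on $R$ or the $v_i$. By \eqref{eq_volume}, this shell contributes $O(1/R)$.

Now average each $v_i$ against a fixed smooth probability density $\vartheta$ supported in $\{|v|<\delta\}$. We obtain
\[
(\phi_1*\dots*\phi_m)(\{0\})=\int_{RB}\widehat T_1\cdots\widehat T_m+O(1/R),\qquad\widehat T_i:=\int\vartheta(v)\,\Phi_v^*T_i\,dv .
\]
For $|\xi|<R$, the value of $\widehat T_i$ at $\xi$, written in the frame $E(\xi)$, is
\[
\int\vartheta(v)\,(I+N_\xi(v))^*\big(T_i^\xi(v)\big)\,dv .
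\]
Its coefficients are sums of integrals of coefficients of $T_i^\xi$ against $\vartheta$ times polynomials with bounded degree and coefficients. They are therefore at most $C(n,r)a^r_{T_i}(\xi)$. Returning to the standard frame multiplies the coefficient of an $(n,n)$-form by $\det E^{-2}=\det G$. Let $R\to\infty$.
\endproof

\subsection{Averages of the local size}
In this subsection $\phi\in\Val_k^\infty$ is real, $1\leq k\leq n-1$, $p=n-k$, and $T$ is a homogeneous representative of $\phi$.

\begin{Lemma}\label{lem_test}
Let $0<4r\leq|\zeta|\leq b$, and let $F$ be smooth and supported in $\zeta+rB$, with $\|F\|_{C^2}\leq1$. For any $I,J$ there are $f_1,\dots,f_k\in\cE$, supported in the cone generated by $\zeta+2rB$, such that $\|f_i\|_{C^2(S^{n-1})}\leq1$ and
\[
\Big|\int F\,T_{IJ}\Big|\leq C(n,r,b)\,\langle\phi,\nu(f_1,\dots,f_k)\rangle .
\]
\end{Lemma}

\proof
Constants in this proof may depend on $r$ and $b$. It suffices to write $\int FT_{IJ}$ as a sum of boundedly many terms $\langle\phi,\nu(f_1,\dots,f_k)\rangle$ in which the $f_i$ have the required support and bounded $C^2$-norm. We then keep the term of largest absolute value, normalize, and adjust the sign of $f_1$.

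After a rotation, $\zeta$ is a positive multiple of $e_n$. Write $\eta=y(x,1)$ with $y>0$ and $x\in\R^{n-1}$. The cones generated by $\zeta+rB$ and $\zeta+2rB$ correspond to concentric discs $D_1,D_2\subset\R^{n-1}$ with radii $\approx1$ and $2D_1\subset D_2$. For $h\in\cE$,
\[
D^2h(\eta)=y^{-1}P_x^T\,D^2\bar h(x)\,P_x,\qquad P_x=(I\,|\,{-x}).
\]
Let $\bar T=\sum\tau_{\bar h_1}\cdots\tau_{\bar h_p}$. Integrating over $y$, we write $\int FT_{IJ}$ as a sum of boundedly many integrals $\int F'\,\bar T_{I'J'}\,dx$. Each $F'$ is smooth, supported in $D_1$, and bounded in $C^2$.

Let $\mathcal R^q$ be the span of all products of $q$ symmetric matrices, viewed as constant $(1,1)$-forms on $\R^{n-1}$. Symmetric matrices are spanned by those of the form $u\otimes u$. So $\mathcal R^q$ is spanned by the tensors $w\otimes w$ with $w$ a decomposable $q$-covector. The Hodge star on both factors therefore maps $\mathcal R^p$ onto $\mathcal R^{k-1}$. The product of $X\in\mathcal R^p$ with its image is $|X|^2$, so the pairing $\mathcal R^p\times\mathcal R^{k-1}\to\R$ is non-degenerate.

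Since $\bar T(x)\in\mathcal R^p$, each coefficient $\bar T_{I'J'}$ is a fixed linear combination of top degree forms $\bar T\,Q_2\cdots Q_k$ with constant symmetric matrices $Q_i$. Take $\bar f_1=F'$. For $i\geq2$, let $\bar f_i$ be $\frac12Q_ix\cdot x$ times a cutoff which equals $1$ near $D_1$ and is supported in $D_2$. By \eqref{eq_chart},
\[
\int F'\,\bar T\,Q_2\cdots Q_k=\langle\phi,\nu(f_1,\dots,f_k)\rangle ,
\]
as required.
\endproof

\begin{Lemma}\label{lem_average}
There is $r_1=r_1(n)\in(0,r_0]$ such that, for every $\mathbf A\in\cX$,
\begin{align}
a_T^{r_1}(\xi)&\lesssim\|\phi\|&&\text{for }|\xi|\leq2,\label{eq_origin}\\
\int_{|\xi|=R}a_T^{r_1}\det G&\lesssim R^{-1}\omega_\phi(1/R)&&\text{for } R\geq1.\label{eq_average}
\end{align}
\end{Lemma}

\proof
For $|\xi|\leq2$ we have $G(\xi)\approx I$. So \eqref{eq_origin} amounts to $|\int FT_{IJ}|\lesssim\|\phi\|\,\|F\|_{C^2}$ for $F$ supported in $3B$. If $F$ is supported in $\{\frac12\leq|\eta|\leq3\}$, this follows from Lemmas \ref{lem_test} and \ref{lem_polar} and a partition of unity. A general $F$ is decomposed dyadically towards the origin. By the homogeneity of $T$, the piece at distance $2^{-i}$ contributes $\lesssim2^{-i(n-p)}\|\phi\|\,\|F\|_{C^2}$. This is summable, since $p<n$.

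We prove \eqref{eq_average} in two steps. Write $a=a_T^{r_1}$ and $\Sigma=\{|\xi|=R\}$. On $\Sigma$ we have $|\xi|_\xi\approx1$.

\emph{Step 1.} For $\xi\in\Sigma$, let $\Gamma_\xi$ be the open cone generated by $U_\xi(3r_1)$. If $\eta\in U_\xi(3r_1)$, then $R/|\eta|=1+O(r_1)$ by Proposition \ref{prop_metric}(1). As $|\xi|_\xi\lesssim1$, it follows that $\Gamma_\xi\cap\Sigma\subset U_\xi(C_1r_1)$ for a constant $C_1$. Choose $r_1$ so small that $5C_1r_1\leq r_0$ and $4r_1\leq|\xi|_\xi$ for all $|\xi|\geq1$. Proposition \ref{prop_metric}(2) then shows that, for $\xi,\xi'\in\Sigma$,
\[
\Gamma_\xi\cap\Gamma_{\xi'}\neq\emptyset\quad\Longrightarrow\quad\xi'\in U_\xi(r_0).
\]

Select $\xi_1,\xi_2,\ldots\in\Sigma$ successively. At each stage, consider the points whose cones are disjoint from those already selected, and take one at which $a$ is at least half its supremum over these points. The process stops, since each $\Gamma_\xi$ contains a Euclidean ball of fixed radius around $\xi$. For $\xi\in\Sigma$, let $\Gamma_{\xi_s}$ be the first selected cone which meets $\Gamma_\xi$. Then $a(\xi)\leq2a(\xi_s)$ and $\xi\in U_{\xi_s}(r_0)$.

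The segments from $0$ to $U_{\xi_s}(r_0)\cap\Sigma$ lie in $\{\eta:|\eta|_{\xi_s}\leq C\}$. Comparing volumes, we see that $U_{\xi_s}(r_0)\cap\Sigma$ has area $\lesssim R^{-1}\det G(\xi_s)^{-1/2}$. Therefore
\begin{equation}\label{eq_discrete}
\int_\Sigma a\det G\lesssim R^{-1}\sum_sa(\xi_s)\sqrt{\det G(\xi_s)}.
\end{equation}

\emph{Step 2.} Fix $s$, and put $E=E(\xi_s)$ and $\zeta=E^{-1}\xi_s$. Then $4r_1\leq|\zeta|\leq C$ and $T^{\xi_s}(z)=(E^\#T)(\zeta+z)$. The form $E^\#T$ is a homogeneous representative of $\sum\nu(h_1\circ E,\dots,h_p\circ E)$. Apply Lemma \ref{lem_test} to it, with a test function which realizes at least half of $a(\xi_s)$. Call the resulting functions $\tilde f_i$, and set $f_{i,s}=\tilde f_i\circ E^{-1}$.

Composing all arguments with $E$ multiplies a mixed volume by $\det E=\det G(\xi_s)^{-1/2}$. Hence
\[
a(\xi_s)\sqrt{\det G(\xi_s)}\lesssim\langle\phi,\nu(f_{1,s},\dots,f_{k,s})\rangle .
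\]
The $f_{i,s}$ are supported in $\Gamma_{\xi_s}$. For $\eta\in\Gamma_{\xi_s}\cap\Sigma$ we have $|E^{-1}\eta|\approx|\eta|_\eta\approx1$, and so
\[
|f_{i,s}(\eta)|\lesssim1,\qquad\pm D^2f_{i,s}(\eta)\lesssim G(\xi_s)\lesssim G(\eta).
\]

Since the cones are disjoint, $f_i:=\sum_sf_{i,s}$ satisfies $|f_i|\lesssim1$ and $\pm D^2f_i\lesssim G$ on $\Sigma$. Thus $|f_1|\lesssim1/R$ on $S^{n-1}$. By Proposition \ref{prop_metric}(4), $CH_R+f_i$ is the support function of a smooth body, so $\|f_i\|_{dc}\lesssim1$. Mixed terms with different indices $s$ vanish, and Lemma \ref{lem_polar} gives
\[
\sum_s\langle\phi,\nu(f_{1,s},\dots,f_{k,s})\rangle=\langle\phi,\nu(f_1,\dots,f_k)\rangle\lesssim\omega_\phi(1/R).
\]
With \eqref{eq_discrete}, this proves \eqref{eq_average}.
\endproof

\subsection{The adapted metric}
Put $r_2=r_1/4$.

\begin{Proposition}\label{prop_adapted}
Let $T_1,\dots,T_m$, $m\leq3$, be homogeneous representatives of non-zero valuations $\phi_1,\dots,\phi_m$. There is $\mathbf A\in\cX$ such that
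\[
a^{r_2}_{T_i}(\xi)\lesssim\ell_{\phi_i}\Big(\frac1{1+|\xi|}\Big)\qquad\text{for all }\xi\in\R^n\text{ and all } i .
\]
\end{Proposition}

\proof
Through support functions, $\cX$ is a compact convex subset of the locally convex space $C(S^{n-1})^{\mathbb N}$. We construct a continuous map $\mathbf A\mapsto\mathbf A'$ from $\cX$ to itself.

For $j\geq1$, let $\lambda_j$ be the image under $\pi$ of the measure
\[
\sum_{i=1}^m\frac{a^{r_1}_{T_i}(\eta)}{\omega_{\phi_i}(2^{-j})}\det G(\eta)\,d\eta\quad\text{on }\{2^{j-1}\leq|\eta|\leq2^{j+2}\},
\]
and let $\lambda_0=0$. By \eqref{eq_average}, the mass of $\lambda_j$ is bounded by a constant depending only on $n$. Let $\check\lambda_j$ be the antipodal image of $\lambda_j$, and let $\sigma$ be spherical Lebesgue measure. By Minkowski's existence and uniqueness theorem \cite[Sections 8.1 and 8.2]{Sch}, there is a unique origin symmetric body $A_j'$ with
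\[
S(A_j',\cdot)=\varepsilon\,(\sigma+\lambda_j+\check\lambda_j).
\]
If $x\in A_j'$, then $h_{A_j'}(u)\geq|x\cdot u|$. With the isoperimetric inequality this gives
\[
\varepsilon|x|\lesssim\int h_{A_j'}\,dS(A_j',\cdot)=n\vol A_j'\lesssim\varepsilon^{n/(n-1)}.
\]
So we can fix $\varepsilon=\varepsilon(n)>0$ such that $A_j'\subset B$ always holds.

The bodies $K_j$ depend continuously on $\mathbf A$. Hence so does $G$, locally uniformly, and so does $\lambda_j$. Surface area measures are weakly continuous, so compactness and uniqueness show that $A_j'$ depends continuously on $\mathbf A$. The Schauder--Tychonoff theorem yields a fixed point $\mathbf A$. It satisfies $\lambda_j\lesssim S(A_j,\cdot)$ for all $j$.

For $|\xi|\leq2$ the assertion follows from \eqref{eq_origin}. Let $2^j\leq|\xi|\leq2^{j+1}$ with $j\geq1$, and put $U=U_\xi(r_2)$. This set lies in the shell used to define $\lambda_j$. For $\eta\in U$ we have $U\subset U_\eta(r_1)$, and the matrix $E(\eta)^{-1}E(\xi)$ is bounded together with its inverse. Therefore $a^{r_2}_{T_i}(\xi)\lesssim a^{r_1}_{T_i}(\eta)$. Integrate over $U$, whose volume is $\approx\det G(\xi)^{-1/2}$, and use Proposition \ref{prop_metric}(5):
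\begin{align*}
a^{r_2}_{T_i}(\xi)\sqrt{\det G(\xi)}&\lesssim\int_Ua^{r_1}_{T_i}\det G\leq\omega_{\phi_i}(2^{-j})\,\lambda_j(\pi(U))\\
&\lesssim2^j\omega_{\phi_i}(2^{-j})\sqrt{\det G(\xi)}.
\end{align*}
By \eqref{eq_subadd}, this is the claimed bound.
\endproof

\begin{Proposition}\label{prop_smooth}
Inequality \eqref{eq_main} holds for all $\phi,\psi\in\Val^\infty$.
\end{Proposition}

\proof
We may assume that $\phi$ and $\psi$ are real, non-zero and homogeneous, of degrees $k$ and $l$ with $q:=k+l-n\geq0$. If one of them is a multiple of the unit $\vol$, the claim follows from \eqref{eq_subadd}. So let $1\leq k,l\leq n-1$. Put $J(s)=\int_0^s\ell_\phi\ell_\psi\,dt$. By \eqref{eq_subadd}, we have $sJ(1)\lesssim J(s)$ for $s\leq1$, and $J(2s)\lesssim J(s)$.

Suppose that $q=0$. Choose homogeneous representatives by Proposition \ref{prop_knoerr}, and a metric by Proposition \ref{prop_adapted}. Lemma \ref{lem_local} and \eqref{eq_volume} give
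\[
|\langle\phi,\psi\rangle|\lesssim\int_0^\infty(\ell_\phi\ell_\psi)\Big(\frac1{1+R}\Big)\frac{dR}{(1+R)^2}=J(1).
\]
As $\phi*\psi$ is constant, $\omega_{\phi*\psi}(s)=s|\langle\phi,\psi\rangle|\lesssim J(s)$.

Now let $q\geq1$ and $\theta=\phi*\psi$. It suffices to show that
\begin{equation}\label{eq_difference}
|\theta(K)-\theta(L)|\lesssim J(s)\qquad\text{if } K,L\subset B,\ d_H(K,L)\leq s\leq1,
\end{equation}
because the case $L=\{0\}$, $s=1$ then gives $\|\theta\|\lesssim J(1)$. By approximation we may assume that $K$ and $L$ are smooth. Put $f=h_K-h_L$. Since $q!\,\theta(K)=\langle\theta,\nu(h_K)^{*q}\rangle$,
\[
q!\,(\theta(K)-\theta(L))=\sum_{i=0}^{q-1}(\phi*\psi_i*\nu(f))(\{0\}),
\]
where $\psi_i=\psi*\nu(h_K)^{*i}*\nu(h_L)^{*(q-1-i)}$. Up to a constant factor, $\psi_i$ is a coefficient of the polynomial $(x,y)\mapsto\psi(\bullet+xK+yL)$. So $\omega_{\psi_i}\lesssim\omega_\psi$ by \eqref{eq_shift}. Also $\ell_{\nu(f)}\lesssim1$.

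Consider a non-zero term of the sum. Let $T_1$ and $T_2$ be homogeneous representatives of $\phi$ and $\psi_i$. Their types are $(n-k,n-k)$ and $(k-1,k-1)$, and $k\geq2$. Choose the metric by applying Proposition \ref{prop_adapted} to $T_1,T_2,\tau_f$. In Lemma \ref{lem_local}, however, we represent $\nu(f)$ by
\[
T_3=\tau_{\tilde f},\qquad\tilde f(\xi)=(1-\kappa(s\xi))f(\xi).
\]
There are three ranges, by Proposition \ref{prop_metric}(2).
\begin{itemize}
\item If $|\xi|\leq1/(2s)$, then $\tilde f=0$ on $U_\xi(r_2)$. So $a^{r_2}_{T_3}(\xi)=0$.
\item If $1/(2s)\leq|\xi|\leq4/s$, then $|\tilde f(\eta)|\leq s|\eta|\lesssim1$ on $U_\xi(r_2)$. The form $T_3^\xi$ is the Hessian of $z\mapsto\tilde f(\xi+E(\xi)z)$. Two integrations by parts give $a^{r_2}_{T_3}(\xi)\lesssim1$.
\item If $|\xi|\geq4/s$, then $T_3=\tau_f$ on $U_\xi(r_2)$. So $a^{r_2}_{T_3}(\xi)\lesssim1$ by the choice of the metric.
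\end{itemize}
Lemma \ref{lem_local} and \eqref{eq_volume} now give
\[
|(\phi*\psi_i*\nu(f))(\{0\})|\lesssim\int_{1/(2s)}^\infty(\ell_\phi\ell_\psi)\Big(\frac1{1+R}\Big)\frac{dR}{(1+R)^2}\leq J(2s).
\]
This proves \eqref{eq_difference}.
\endproof

\section{The extended partial convolution}\label{sec_partial}

We let $\GL(n)$ act by $(g\phi)(K)=|\det g|\,\phi(g^{-1}K)$. Then $g\mu_A=\mu_{gA}$, so the action preserves the convolution of smooth valuations. It extends to $\Val^{-\infty}$.

An \emph{approximate identity} is a sequence $(\rho_i)$ of smooth, compactly supported probability measures on $\GL(n)$ whose supports shrink to the identity. For $\phi\in\Val^{-\infty}$, the valuations $\rho_i\phi=\int g\phi\,d\rho_i(g)$ are smooth and converge weakly to $\phi$; see the proof of \cite[Proposition 2.5]{BFa}. If $\phi$ lies in $\Val$ or in $\Val^\infty$, they converge in that space, and each $\rho_i:\Val\to\Val^\infty$ is continuous. For $\phi\in\Val$ and large $i$, \eqref{eq_shift} gives
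\begin{equation}\label{eq_mollify}
\omega_{\rho_i\phi}\lesssim\omega_\phi .
\end{equation}
The following definition is modelled on the multiplication of distributions by regularization \cite{Ob}.

\begin{Definition}
Let $\phi,\psi\in\Val^{-\infty}$. We say that $\phi*\psi$ is defined if $\rho_i\phi*\rho_i'\psi$ converges weakly in $\Val^{-\infty}$ for all approximate identities $(\rho_i)$ and $(\rho_i')$. The limit is denoted by $\phi*\psi$.
\end{Definition}

Interlacing two sequences shows that the limit does not depend on the choices.

\proof[Proof of Theorem \ref{thm_conv}]
Write $\phi_i=\rho_i\phi$ and $\psi_i=\rho_i'\psi$.

(1) These properties pass to the limit from the smooth case. Note that conjugates of approximate identities are approximate identities.

(2) Choose closed, translation invariant neighborhoods $\Gamma_1,\Gamma_2$ of the two wave front sets which are still transversal. As $g\to1$, we have $g\phi\to\phi$ in the H\"ormander topology of the space $\Val^{-\infty}_{\Gamma_1}$ of \cite{BFa}. This holds because the estimates for the pull-back in \cite[Theorem 8.2.4]{Hoe} are locally uniform in smooth families of maps \cite{BDH}. Averaging gives $\phi_i\to\phi$ in $\Val^{-\infty}_{\Gamma_1}$, and likewise $\psi_i\to\psi$ in $\Val^{-\infty}_{\Gamma_2}$. By \cite[Propositions 4.6 and 4.7]{BFa}, the Bernig--Faifman convolution extends the smooth one and is jointly sequentially continuous on these spaces. So it is the limit of $\phi_i*\psi_i$.

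(3) For $\psi'\in\Val^\infty$ we have
\[
(\rho_i\mu_A*\psi')(K)=\int\psi'(K+gA)\,d\rho_i(g).
\]
Indeed, for $\psi'=\mu_L$ with $L$ smooth, both sides equal $\int\vol(K+L+gA)\,d\rho_i(g)$, and such valuations span $\Val^\infty$. For $\psi'=\psi_i$, the right side tends to $\psi(K+A)$ uniformly in $K\subset B$. In particular $\mu_{-P}*\mu_{-Q}=\mu_{-(P+Q)}$, and bilinearity gives the statement on $\Pi$.

(4) By Proposition \ref{prop_smooth} and \eqref{eq_mollify},
\[
\|\phi_i*\psi_i-\phi_j*\psi_j\|\lesssim\int_0^1\big(\ell_{\phi_i-\phi_j}\ell_\psi+\ell_\phi\ell_{\psi_i-\psi_j}\big)\,dt .
\]
The integrand is $\lesssim\ell_\phi\ell_\psi$ and tends to $0$ pointwise as $i,j\to\infty$. By dominated convergence, $\phi_i*\psi_i$ is a Cauchy sequence in $\Val$. Inequality \eqref{eq_main} passes to the limit, again by \eqref{eq_mollify}.
\endproof

\proof[Proof of Theorem \ref{thm_hoelder}]
Constants may now depend on the exponents. For $\alpha+\beta>1$, existence and boundedness follow from Theorem \ref{thm_conv}(4).

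For $u\in\cE$ put $\nu_k(u)=\nu(u,h_B,\dots,h_B)\in\Val_k^\infty$. Then $\|\nu_k(u)\|\lesssim\|u\|_{C^0(S^{n-1})}$ and $\ell_{\nu_k(u)}\lesssim\|u\|_{dc}$. So if $|u|\lesssim1$ on $S^{n-1}$ and $\|u\|_{C^2(S^{n-1})}\lesssim\lambda^2$, then
\begin{equation}\label{eq_wave}
\omega_{\nu_k(u)}(t)\lesssim\min\{1,\lambda^2t\},\qquad t\leq1 .
\end{equation}

Let $\alpha+\beta\leq1$. Increasing the exponents, we may assume that $\alpha+\beta=1$. On $S^{n-1}$ set
\[
u_j(\xi)=\chi(\xi_1^2+\xi_2^2)\cos\big(2^j\arg(\xi_1+\sqrt{-1}\,\xi_2)\big),
\]
where $\chi$ is smooth, vanishes near $0$, and $\chi(1)=1$. By \eqref{eq_wave}, the smooth valuations
\[
\phi_N=\sum_{j=1}^N4^{-j\alpha}\nu_k(u_j),\qquad\psi_N=\sum_{j=1}^N4^{-j\beta}\nu_l(u_j)
\]
are bounded in $\cH^\alpha$ and $\cH^\beta$, respectively. The mixed volume
\[
V(u_i,u_j,B[n-2])=\frac1n\int_{S^{n-1}}\Big(u_iu_j-\frac{\nabla_Su_i\cdot\nabla_Su_j}{n-1}\Big)d\sigma,
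\]
with $\nabla_S$ the spherical gradient, vanishes for $i\neq j$. For $i=j$ it is at most $C-c4^j$. Hence $(\phi_N*\psi_N)(B)\to-\infty$.

Thus the bilinear form $(\phi*\psi)(B)=\langle\mu_B,\phi*\psi\rangle$ on smooth valuations is unbounded for the norms of $\cH_k^\alpha$ and $\cH_l^\beta$. By the uniform boundedness principle, there is no separately continuous extension. If our convolution were defined on all of $\cH^\alpha_k\times\cH^\beta_l$, the bounded forms $(\rho_i\phi*\rho_i\psi)(B)$ would converge pointwise. Their limit would then be bounded, which is the same contradiction.

Finally, let $\alpha+\beta>1$ and $k+l>n$, so that $n\geq3$. Suppose that $\cH_k^\alpha*\cH_l^\beta\subset\cH^\gamma$. By the closed graph theorem, this bilinear map is bounded. Take a non-zero bump function $\chi\geq0$ on $\R^{n-1}$, and define $u,v,w\in\cE$, supported in $\{\xi_n>0\}$, by
\[
\bar u=\chi\cos\lambda x_1,\qquad\bar v=\chi\cos\lambda x_2,\qquad\bar w=\chi\cos\lambda x_1\cos\lambda x_2 .
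\]
The Hessian of $\bar h_B$ is positive definite. So \eqref{eq_chart} gives, with a positive function $b$ and for large $\lambda$,
\[
V(w,u,v,B[n-3])=\lambda^4\int b\,\chi^3\cos^2\lambda x_1\cos^2\lambda x_2\,dx+O(\lambda^3)\gtrsim\lambda^4 .
\]
Put $t=\lambda^{-2}$, $\phi=\nu_k(u)$ and $\psi=\nu_l(v)$. By \eqref{eq_wave}, $\|\phi\|_{\cH^\alpha}\lesssim t^{-\alpha}$ and $\|\psi\|_{\cH^\beta}\lesssim t^{-\beta}$. Apply Lemma \ref{lem_polar} to $\phi*\psi$, with $f_1=tw$ and all other $f_i$ equal to $h_B$. This gives
\[
t^{-1}\lesssim\omega_{\phi*\psi}(t)\lesssim t^{\gamma-\alpha-\beta}.
\]
Letting $t\to0$, we obtain $\gamma\leq\alpha+\beta-1$.
\endproof

\section{Duality and the completion of the polytope algebra}\label{sec_dual}

In this section $1<r<\infty$ and $1/r+1/r'=1$. Constants may depend on the exponents.

\begin{Lemma}\label{lem_dense}
The map $K\mapsto\mu_K$ is continuous from $\cK$ to $\cL^r$. Both $\Val^\infty$ and the span of $M(\Pi)$ are dense in $\cL^r$.
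\end{Lemma}

\proof
Continuity follows from \eqref{eq_mu}, which holds on any bounded subset of $\cK$ with a different constant. For $\phi\in\cL^r$, \eqref{eq_mollify} and dominated convergence give $\rho_i\phi\to\phi$ in $\cL^r$. Each $\rho_i\phi$ is a linear combination of valuations $\mu_K$, and each $K$ is a limit of polytopes.
\endproof

\begin{Proposition}\label{prop_dual}
Let $1<r,s,u<\infty$.
\begin{enumerate}
\item If $1/r+1/s=1/u$, the convolution is a bounded map $\cL^r\times\cL^s\to\cL^u$. It is also a bounded map $\cL^r\times\cL^{r'}\to\Val$.
\item The pairing $\langle\cdot,\cdot\rangle$ induces isomorphisms $\cL^{r'}\cong(\cL^r)^*$ and $\cL^{r'}_{n-k}\cong(\cL_k^r)^*$.
\end{enumerate}
\end{Proposition}

\proof
(1) Inequality \eqref{eq_main} reads $\ell_{\phi*\psi}(x)\lesssim\frac1x\int_0^x\ell_\phi\ell_\psi\,dt$. Apply the inequalities of Hardy and H\"older for the first claim, and take $x=1$ for the second.

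(2) The map $\cL^{r'}\to(\cL^r)^*$ is bounded by (1). It is injective, since $\langle\mu_K,\psi\rangle=\psi(K)$. Given $\lambda\in(\cL^r)^*$, put $\psi(K)=\lambda(\mu_K)$. This is a translation invariant valuation, and it is continuous by Lemma \ref{lem_dense}. We claim that $\psi\in\cL^{r'}$.

For $j\geq0$, choose $L_j,L_j'\subset B$ with $d_H(L_j,L_j')\leq2^{-j}$ which maximize $\delta_j:=|\psi(L_j)-\psi(L_j')|$. For a finitely supported sequence $(c_j)$, let $\phi=\sum_jc_j(\mu_{L_j}-\mu_{L_j'})$. By \eqref{eq_mu},
\[
2^{-i/r}\ell_\phi(2^{-i})\lesssim\sum_j2^{-(i-j)/r}\min\{1,2^{i-j}\}\cdot2^{-j/r}|c_j| .
\]
The sequence $2^{-m/r}\min\{1,2^m\}$ is summable over $m\in\mathbb Z$. With \eqref{eq_subadd}, it follows that $\|\phi\|_{\cL^r}^r\lesssim\sum_j2^{-j}|c_j|^r$. Choosing the arguments of the $c_j$ suitably, we get
\[
\sum_j|c_j|\delta_j=\lambda(\phi)\lesssim\|\lambda\|\Big(\sum_j2^{-j}|c_j|^r\Big)^{1/r}.
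\]
By the duality of sequence spaces, $\sum_j2^{-j}(2^j\delta_j)^{r'}<\infty$. This means that $\psi\in\cL^{r'}$.

The functionals $\lambda$ and $\langle\cdot,\psi\rangle$ agree on all $\mu_K$, hence on $\cL^r$. The graded statement follows because only complementary degrees pair non-trivially.
\endproof

\proof[Proof of Theorem \ref{thm_algebra}]
Index the components of $\cA$ by the codegree $p=n-k$, which is additive under convolution. For $0<p<n$ the exponent is $r=n/p$. The components with $p=0$ and $p=n$ are one-dimensional. So Proposition \ref{prop_dual}(1) shows that $*:\cA\times\cA\to\cA$ is bounded. The group $\GL(n)$ preserves $\cA$ by \eqref{eq_shift}.

Both $\Val^\infty$ and the span of $M(\Pi)$ are graded subalgebras, by Theorem \ref{thm_conv}(3) and the polynomiality of $t\mapsto\mu_{tP}$. They are dense by Lemma \ref{lem_dense}. Associativity therefore extends from $\Val^\infty$ to $\cA$. This proves (1) and (2).

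The exponents $n/(n-k)$ and $n/k$ are conjugate, so Proposition \ref{prop_dual}(2) gives $\cA\cong\cA^*$. Since the pairing is symmetric, $\cA$ is reflexive. This proves (3).

Let $\psi$ be as in (4). The bounded functionals $\phi\mapsto\langle\rho_i\phi,\rho_i\psi\rangle=\langle\vol,\rho_i\phi*\rho_i\psi\rangle$ converge pointwise on $\cA$. Their limit is bounded, so by (3) it equals $\langle\cdot,\psi'\rangle$ for some $\psi'\in\cA$. If $\phi$ is smooth, then $\rho_i\phi\to\phi$ in the Fr\'echet space $\Val^\infty$. On this space the weakly convergent sequence $\rho_i\psi$ is equicontinuous. Hence $\langle\phi,\psi'\rangle=\langle\phi,\psi\rangle$ for all smooth $\phi$, that is, $\psi=\psi'\in\cA$.
\endproof

\proof[Proof of Theorem \ref{thm_approx}]
The valuations $\mu_P$ with $P\subset B$ are uniformly Lipschitz. So an approximation as in the statement gives $\omega_\phi(t)=O(t^\alpha+t\cdot t^{\alpha-1})$, and $\phi\in\cH^\alpha$.

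Conversely, let $\phi\in\cH^\alpha$ and $0<t\leq1$. Define a seminorm on $\Val$ by
\[
N(\theta)=\inf\Big\{\Big\|\theta-\sum_ic_i\mu_{P_i}\Big\|+t\sum_i|c_i|\Big\},
\]
where the infimum is over finite sums with polytopes $P_i\subset B$. By the Hahn--Banach theorem, there is a linear functional $\lambda$ with $|\lambda|\leq N\leq\|\cdot\|$ and $\lambda(\phi)=N(\phi)$. Put $\psi(K)=\lambda(\mu_K)$. Since $N(\mu_P)\leq t$, we have $\|\psi\|\leq t$. Also $|\psi(K)-\psi(L)|\leq\|\mu_K-\mu_L\|$. Thus $\omega_\psi(s)\lesssim\min\{s,t\}$ for $s\leq1$.

Choose $r>1$ with $(1-\alpha)r<1$. Then $\phi\in\cL^r$ and $\psi\in\cL^{r'}$. The functionals $\lambda$ and $\langle\cdot,\psi\rangle$ are bounded on $\cL^r$ and agree on all $\mu_K$, so they coincide there. By \eqref{eq_main},
\[
N(\phi)=\langle\phi,\psi\rangle\lesssim\|\phi\|_{\cH^\alpha}\int_0^1s^{\alpha-2}\min\{s,t\}\,ds\lesssim\|\phi\|_{\cH^\alpha}\,t^\alpha .
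\]
This gives both required bounds.
\endproof

\end{document}
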